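\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\one}{\mathbf 1}
\newcommand{\inputsize}{\mathcal L}
\title{A Short Proof of the Complexity Thresholds for\\
Network Cournot Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hajiaghayi and Mahdavi classified the complexity of approximate network
Cournot equilibrium by the degree of the inverse demands and the number
of firms in a market. We give a short proof of the full classification.
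Their hardness reduction sends each payoff entry of a polymatrix game
through 2048 layers of relay firms. Ours replaces each player by a team
of two, three, or four firms that take turns as the large seller in
their shared markets. Adding up the team's first-order conditions gives
the player's equilibrium condition. The reduction has one small
parameter, uses at most 20 markets per firm instead of 74, and applies,
after a constant price shift, to every concave decreasing polynomial
demand that exceeds the monotonicity cutoff.
\end{abstract}

\section{Introduction}

A firm in a network Cournot game divides its output among several
markets. Each price falls with the quantity sold on that market, and the
firm's cost ties its deliveries together. With affine demands, an
equilibrium can be found by convex optimization~\cite{ABHMS14}.

Hajiaghayi and Mahdavi~\cite{HM26} determined how far this tractability
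extends to polynomial demands. The boundary is the curvature cutoff at
which the firms' marginal profits stop forming a monotone
map~\cite{Harks26}. Below the cutoff their argument is brief. Above it
they build a long amplifier, invert its matrix, prove that it is stable,
and check a system of numerical inequalities for each of three demands.

Is amplification needed? We show that it is not. The failure of
monotonicity in one market lets a few firms act together as a single
player with a linear payoff, and a polymatrix game can then be copied
directly.

\subsection{The classification}

We consider games in which all sellers in a market face the same
nonincreasing concave polynomial inverse demand. Each firm has a
rational capacity and a convex quadratic cost of its delivery vector.
An $\varepsilon$-equilibrium is a feasible pure profile from which no
firm gains more than $\varepsilon$ by deviating. Write $\inputsize$ for
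the input length, $r$ for a bound on demand degree, and $h$ for a bound
on the number of firms in a market. The following is Theorem~1.1
of~\cite{HM26}, with a smaller number of markets per firm.

\begin{theorem}[Classification]\label{thm:main}
There is a rational $\varepsilon_0>0$ for which the following hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item In each entry of Table~\ref{tab:main} marked P, a deterministic
algorithm finds a rational $2^{-b}$-equilibrium in
$\poly(\inputsize,b)$ time.
\item In each entry marked Hard, finding an
$\varepsilon_0$-equilibrium is PPAD-hard. This remains so when all
markets have one fixed demand, each firm serves at most $20$ markets,
and the quadratic costs are strongly convex and nondecreasing in every
coordinate on the whole nonnegative orthant.
\item In each entry marked Hard, the rational-output problem of
Appendix~\ref{sec:membership} at accuracy $\varepsilon_0$ is
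PPAD-complete for fixed degree and any fixed bound $k_0\geq20$ on the
number of markets per firm.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
 & $h=1$ & $h=2$ & $h=3$ & $h\geq4$\\
\midrule
$r\leq3$ & P & P & P & P\\
$r=4$ & P & P & P & Hard\\
$r=5$ & P & P & Hard & Hard\\
$r\geq6$ & P & Hard & Hard & Hard\\
\bottomrule
\end{tabular}
\caption{Complexity by degree bound $r$ and market-size bound $h$. The
first row allows unbounded markets and the first column unbounded degree.}
\label{tab:main}
\end{table}

We do not treat the separate algorithm of~\cite{HM26} for costs of total
production.

\subsection{Teams in place of relay chains}

A polymatrix player's payoff is linear in its own strategy, but every
market a firm joins makes its profit more concave. The relay chains
of~\cite{HM26} overpower this concavity. We cancel it.

Take two firms and the sextic demand of Section~\ref{sec:demands}, and
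let each firm's deliveries vary with one scalar. In one market the first
firm is the large seller, and in another the roles are exchanged. After
scaling, the two Jacobians of negative marginal revenue add up to
\[
 \begin{pmatrix}11&-20\\-2&8\end{pmatrix}
 +\begin{pmatrix}8&-2\\-20&11\end{pmatrix}
 =22\begin{pmatrix}1&-1\\-1&1\end{pmatrix}-3I .
\]
The first term on the right rewards agreement and vanishes when the two
firms move together. The second is a budget of negative curvature. We
spend part of it on markets shared with other teams, and the remainder
on a strongly convex cost. What is left is the agreement term and the
incentive of the polymatrix player. For teams of $h$ firms, the budget
is positive exactly when the demand exceeds the cutoff.

A second device shortens the passage from scalars to deliveries. Each
market has a twin in which all the scalars enter with the opposite sign.
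Twins cancel the leading revenue terms, confine each scalar to an
interval, and make nondecreasing costs easy to obtain. The reduction
needs no dummy firms, private markets, decomposition of payoffs into
losses, or final perturbation of the costs. It shows that
$\varepsilon_0$ exists, and we do not compute a value.

\subsection{Related work}

\paragraph{The original proof.}
Several ingredients come from~\cite{HM26}: the quadrature argument of
Lemma~\ref{lem:curvature}, the three hard demands, the reduction from
polymatrix games by small perturbations around one large and $h-1$ small
sellers, the quadratic penalty that ties a firm's deliveries together,
and the price shift that makes costs nondecreasing.
Appendix~\ref{sec:membership} follows their membership argument. All of
these are proved below. The simplification lies in the teams, their
decoding, and the twin markets of Section~\ref{sec:hardness}.

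\paragraph{Monotonicity.}
The cutoff $2+4/(h-1)$, the proof of Lemma~\ref{lem:market}, and the
extremal direction that we use for team weights are due to
Harks~\cite{Harks26}. He uses that direction, and two copies of it in
networks, to construct unstable and multiple equilibria.
L\"uthi~\cite{Luthi85} applied the ellipsoid method to monotone
variational inequalities. We cut after a short step from the query
point, as Anagnostides et al.~\cite{AFSZ} do.

\paragraph{Hardness.}
Constant-error hardness for two-action polymatrix games of degree three
is due to Rubinstein~\cite{Rub18}, and we use the explicit version of
Deligkas et al.~\cite{DFHM24}. Chen, Paparas, and
Yannakakis~\cite{CPY17} turned a failure of monotonicity into
PPAD-hardness in a different setting, that of exchange markets. Copying
a variable among several players is a familiar step in reductions for
team games~\cite{HMN24,BCCH26}, and symmetrizing a game by exchanging
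roles is classical~\cite{GKT50}.

\section{Model and first-order conditions}\label{sec:model}

Firm $i$ has access to a set $E_i$ of markets and chooses $q_i$ from
$K_i=\{q_i\in\R_{\geq0}^{E_i}:\one^\top q_i\leq D_i\}$. With
$Q_j=\sum_iq_{ij}$, its profit is
\[
 \pi_i(q)=\sum_{j\in E_i}q_{ij}p_j(Q_j)-C_i(q_i).
\]
The polynomial $p_j$ is nonincreasing and concave on the feasible range
of $Q_j$, and $C_i$ is a convex quadratic. All data are rational, and
polynomials are given by dense coefficient lists. We discard firms with
no capacity or no market, so $K=\prod_iK_i$ has full dimension
$d=\sum_i|E_i|$, and we assume $d\geq1$. The regret $\Reg_i(q)$ is the
most that firm $i$ can gain by changing $q_i$ within $K_i$. Unmarked
norms are Euclidean, and $[\,\cdot\,]$ around a condition denotes its
indicator.

Consider one market, with demand $p$ and deliveries $q_i$ summing to
$Q$. Put $t=-p'$, so that $t,t'\geq0$. The marginal revenue
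$m_i=p(Q)+q_ip'(Q)$ has derivatives
\begin{equation}\label{eq:jacobian}
 J_{il}:=-\frac{\partial m_i}{\partial q_l}
   =(1+[i=l])\,t(Q)+q_i\,t'(Q).
\end{equation}
Since $J_{ii}\geq0$, each profit is concave in the firm's own
deliveries. With $G_i=-\nabla_{q_i}\pi_i$ and $G=(G_i)_i$, it follows that
\begin{equation}\label{eq:gap}
 \Reg_i(q)\leq\max_{z_i\in K_i}\langle G_i(q),q_i-z_i\rangle
 \leq\gap(q):=\max_{z\in K}\langle G(q),q-z\rangle .
\end{equation}
By Brouwer's theorem, $q\mapsto\operatorname{proj}_K(q-G(q))$ has a
fixed point. Such a point has gap zero and is an equilibrium.

\section{Polynomial time up to the cutoff}\label{sec:upper}

We first bound the curvature of a low-degree demand, and then compare it
with the cutoff
\[
 \kappa_h=2+\frac4{h-1}\qquad(h\geq2).
\]

\begin{lemma}[Curvature by degree]\label{lem:curvature}
If $p$ has degree at most $3$, $4$, or $5$, then throughout the feasible
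range $Qt'(Q)$ is at most $2t(Q)$, $4t(Q)$, or $6t(Q)$, respectively.
\end{lemma}
\begin{proof}
The polynomial $f(x)=Qt'(Qx)$ is nonnegative on $[0,1]$, and
$\int_0^1f=t(Q)-t(0)\leq t(Q)$. Its degree is at most $1$, $2$, or $3$.
In these cases, respectively, one checks on monomials that
\[
 2\!\int_0^1\! f=f(0)+f(1),\qquad
 4\!\int_0^1\! f=3f(\tfrac13)+f(1),\qquad
 6\!\int_0^1\! f=f(0)+4f(\tfrac12)+f(1).
\]
Each right-hand side is at least $f(1)=Qt'(Q)$.
\end{proof}

\begin{lemma}[Monotonicity of one market]\label{lem:market}
Suppose that a market has one firm, or has $h\geq2$ firms and
$Qt'(Q)\leq\kappa_ht(Q)$. Then $x^\top Jx\geq0$ for all $x$.
\end{lemma}
\begin{proof}
With $\sigma=\one^\top x$, we have
$x^\top Jx=t\,(\|x\|^2+\sigma^2)+t'\sum_iq_i\sigma x_i$. Let $k$
minimize $\sigma x_k$. If $\sigma x_k\geq0$, as always happens with one
firm, we are done. Otherwise the last term is at least
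$Qt'\sigma x_k\geq\kappa_ht\sigma x_k$. Cauchy--Schwarz on the
coordinates other than $k$ then gives
\[
 x^\top Jx\geq t\Bigl(x_k^2+\frac{(\sigma-x_k)^2}{h-1}+\sigma^2
       +\kappa_h\sigma x_k\Bigr)
 =\frac{th}{h-1}(\sigma+x_k)^2\geq0.\qedhere
\]
\end{proof}

We use the central-cut ellipsoid method in the following
form~\cite[Theorem~3.2.1]{GLS88}. Let $X\subseteq\R^d$ be a closed convex
set in a ball of given radius about the origin, and let $V>0$ be
rational. The method makes polynomially many rational queries, each of
polynomial length. If every query point is answered by a hyperplane
separating it from $X$, the method returns an ellipsoid of volume at
most $V$ that contains $X$. With polynomial-time answers, it runs in
time polynomial in $d$ and the encoding lengths of the radius and $V$.

\begin{proposition}[Upper bounds]\label{prop:upper}
If every market satisfies the hypothesis of Lemma~\ref{lem:market} on
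its feasible range, a rational $2^{-b}$-equilibrium can be computed
deterministically in $\poly(\inputsize,b)$ time.
\end{proposition}
\begin{proof}
The Jacobian of $G$ is the sum of the market matrices $J$ and the cost
Hessians. Its quadratic form is nonnegative on $K$, so
$\langle G(y)-G(x),y-x\rangle\geq0$ for $x,y\in K$. From the
coefficients compute a rational $\Gamma\geq1$ of polynomial length that
bounds the diameter of $K$, and the norm and Lipschitz constant of $G$
on $K$. Let $q^*$ have gap zero, and put
\[
 \varepsilon=2^{-b},\qquad \theta=\varepsilon/(2\Gamma^3),\qquad
 X=q^*+\theta^2(K-q^*)\subseteq K.
\]
The volume $\theta^{2d}\prod_iD_i^{|E_i|}/|E_i|!$ of $X$ is a known
rational of polynomial length. Run the ellipsoid method with $V$ equal
to half of it.

Answer a query $q\notin K$ with a violated constraint. For $q\in K$,
compute a vertex $z$ attaining $\gap(q)$, and stop if
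$\gap(q)\leq\varepsilon$. Otherwise let $y=q+\theta(z-q)$. Then
$\langle G(y),q-z\rangle>\varepsilon-\theta\Gamma^3=\varepsilon/2$,
while $\langle G(y),y-q^*\rangle\geq\langle G(q^*),y-q^*\rangle\geq0$.
Hence, for every $x\in X$,
\[
 \langle G(y),q-q^*\rangle>\theta\varepsilon/2
 \geq\theta^2\Gamma^2\geq\langle G(y),x-q^*\rangle .
\]
So $G(y)$ separates $q$ from $X$. No ellipsoid of volume $V$ contains
$X$, and we must therefore stop at some query. By~\eqref{eq:gap}, that
query is an $\varepsilon$-equilibrium.
\end{proof}

\section{PPAD-hardness above the cutoff}\label{sec:hardness}

One construction serves for every market size. It uses only the slope
and curvature of the demand at a single point.

\begin{theorem}[Hardness for a fixed demand]\label{thm:hard}
Fix $h\geq2$, a rational $D\geq9$, and a rational polynomial $p_0$ that
is nonincreasing and concave on $\R_{\geq0}$, with
\[
 p_0'(1)=-1,\qquad \kappa:=-p_0''(1)>\kappa_h .
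\]
There are rationals $A,\varepsilon_0>0$ for which finding an
$\varepsilon_0$-equilibrium is PPAD-hard on the following instances.
Each market has demand $A+p_0$, at most $h$ firms, and a positive price
at every feasible profile. Each firm has capacity $D$ and at most
$2h+12$ markets. Its quadratic cost is strongly convex, zero at the
origin, and coordinatewise nondecreasing on the nonnegative orthant.
\end{theorem}

We first give each firm one scalar and design a linear system of
incentives whose approximate solutions solve the polymatrix game. We
then realize that system by markets and costs. Throughout, put
\[
 s=h-1,\qquad \gamma=s^2(\kappa-\kappa_h)>0,
\]
and fix a rational $\eta\in(0,1]$ with $9\eta^2\leq\gamma/2$.

\subsection{The source problem}

Finding a $1/20$-Nash equilibrium is PPAD-hard for polymatrix games with
two actions per player, maximum degree three, and total payoffs in
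$[0,1]$~\cite[Theorem~4.4]{DFHM24}. Take such a game, and let player $v$
use its first action with probability $(1+y_v)/2$, where
$y_v\in[-1,1]$. The payoff of its first action minus that of its second
is an affine function of its neighbors' strategies,
\[
 f_v(y)=g_v+\sum_{u\sim v}g_{vu}y_u .
\]
Since $|f_v|\leq1$ on the cube, all these coefficients lie in $[-1,1]$.
Replacing $y_v$ by $z$ gains $(z-y_v)f_v(y)/2$.

\subsection{Teams and their linear incentives}

A \emph{link} $e$ is a set of firms, one of them called its \emph{head},
with a weight $w_{ie}$ for each member. Put $\beta_{ie}=1$ if $i$ is the
head and $\beta_{ie}=0$ otherwise. In a market with demand $p_0$ where
each member sells $\beta_{ie}$, the matrix~\eqref{eq:jacobian} has
entries $1+[i=l]+\kappa\beta_{ie}$. To a family of links we therefore
associate the matrix
\begin{equation}\label{eq:H}
 H_{il}=\sum_{e\ni i,l}w_{ie}w_{le}\,(1+[i=l]+\kappa\beta_{ie}).
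\end{equation}

Replace each player $v$ by a team $T_v$ of $h$ firms. One of them is the
\emph{captain}, which we also call $v$. There are two kinds of link.
\begin{itemize}[itemsep=2pt]
\item \emph{Team links.} Each firm heads one link consisting of its whole
team. The head has weight $-s$, and the other members have weight $2$.
\item \emph{Edge links.} For each ordered pair $(v,u)$ of adjacent
players, captain $v$ heads a link whose only other member is captain
$u$. The head has weight $\eta a_{vu}$ and $u$ has weight $\eta$, where
\[
 a_{vu}=\frac{g_{uv}-(1+\kappa)g_{vu}}{\kappa(\kappa+2)} .
\]
\end{itemize}
Note that $|a_{vu}|\leq1/\kappa$, and that members other than the head
have positive weight. A firm belongs to at most $h+6$ links and heads at
most four.

Give each firm a signal $y_i\in[-1,1]$. Set $\mu_v=\eta^2g_v$ for
captains and $\mu_i=0$ for all other firms. The next lemma chooses the
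curvature $\rho_i$ that firm $i$'s cost will supply.

\begin{lemma}[Cancellation of curvature]\label{lem:cancel}
Let $c=2s\kappa+4$. One can compute rationals
$\rho_i\in[\gamma/2,\gamma]$ such that
$F_i(y):=\mu_i-(Hy)_i-\rho_iy_i$ satisfies
\begin{equation}\label{eq:F}
 F_i(y)=c\sum_{l\in T_v}(y_l-y_i)+[i=v]\,\eta^2f_v(y)
 \qquad(i\in T_v).
\end{equation}
\end{lemma}
\begin{proof}
Let $i\neq l$ be teammates. The link headed by $i$, the link headed by
$l$, and the other $s-1$ links of their team give
\[
 H_{il}=-2s(1+\kappa)-2s+4(s-1)=-c .
\]
The contribution of the team links to $H_{ii}$ is
$s^2(2+\kappa)+8s=sc-\gamma$.

For adjacent captains, the two edge links give
\[
 H_{vu}=\eta^2\bigl((1+\kappa)a_{vu}+a_{uv}\bigr)=-\eta^2g_{vu}.
\]
Since $\kappa>2$, they add
$\eta^2((2+\kappa)a_{vu}^2+2)\leq3\eta^2$ to $H_{vv}$. All remaining
off-diagonal entries are zero. Thus $\rho_i:=sc-H_{ii}$ lies in
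$[\gamma-9\eta^2,\gamma]$, and substitution gives~\eqref{eq:F}.
\end{proof}

We do not need to prove that teammates agree. If we ask each of them
about a move to the same signal, the agreement terms add up to a sum of
squares.

\begin{lemma}[Source regret]\label{lem:source}
Suppose that $(z-y_i)F_i(y)\leq\zeta$ for every firm $i$ and every
$z\in[-1,1]$. Then the captains' signals form an $h\zeta/(2\eta^2)$-Nash
equilibrium of the polymatrix game.
\end{lemma}
\begin{proof}
Fix $v$ and $z$, and sum over $i\in T_v$. By~\eqref{eq:F},
\[
 h\zeta\geq c\sum_{\{i,l\}\subseteq T_v}(y_i-y_l)^2
      +\eta^2(z-y_v)f_v(y)\geq\eta^2(z-y_v)f_v(y).\qedhere
\]
\end{proof}

\subsection{Twin markets and quadratic costs}

Let $\delta>0$ be a small rational. Constants in $O(\cdot)$ depend only
on $h,D,p_0,\eta$, and not on $\delta$, $A$, or the polymatrix game.

Each link $e$ becomes two markets $e^+$ and $e^-$, open to the members
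of $e$ and having demand $A+p_0$. Firm $i$ expresses the signal $y_i$ by
the delivery vector $\ell_i(y_i)$ with coordinates
\begin{equation}\label{eq:line}
 \ell_i(y_i)_{e^\pm}=\beta_{ie}+\delta w_{ie}(1\pm y_i).
\end{equation}
For $y_i\in[-1,1]$ and small $\delta$, these are nonnegative and sum to
at most $8+O(\delta)\leq D$, so $\ell_i(y_i)\in K_i$. Write
$\ell_i(y_i)=o_i+\delta y_i\xi_i$, where $\xi_i$ has coordinates
$\pm w_{ie}$. By the symmetry between twins, $\xi_i$ is orthogonal to
both $\one$ and $o_i$. Also $8\leq\|\xi_i\|^2=O(1)$.

To hold the firm near this line, define
\[
 \Phi_i(q_i)=(q_i-o_i)^\top P_i\,(q_i-o_i),\qquad
 P_i=I-\frac{\xi_i\xi_i^\top}{\|\xi_i\|^2}+\one\one^\top .
\]
The function $\Phi_i$ is zero on the line and is at least the squared
distance to it. The matrix $P_i$ is positive semidefinite, and the term
$\one\one^\top$ makes all its entries nonnegative. The cost of firm $i$ is
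\begin{equation}\label{eq:cost}
 \begin{split}
 C_i(q_i)&=A\,\one^\top q_i+\psi_i(q_i)
       +\delta^{-8}\bigl(\Phi_i(q_i)-\Phi_i(0)\bigr),\\
 \psi_i(q_i)&=\bigl(\rho_i\|q_i\|^2-2\delta\mu_i\,\xi_i^\top q_i\bigr)
       /\|\xi_i\|^2 .
 \end{split}
\end{equation}
The level $A$ cancels between revenue and cost. Up to an additive
constant, the profit is therefore $R_i(q)-\delta^{-8}\Phi_i(q_i)$, where
\[
 R_i(q)=\sum_{j\in E_i}q_{ij}p_0(Q_j)-\psi_i(q_i).
\]
This polynomial has $O(1)$ variables, degree, and coefficients. Its
absolute value and Lipschitz constant on $K$ are thus $O(1)$. Let
$U_i(y)=R_i(\ell(y))$ be its value when every firm follows~\eqref{eq:line}.

\begin{lemma}[Marginal profit of a signal]\label{lem:taylor}
For all signals in $[-1,1]$,
\[
 \frac{\partial U_i}{\partial y_i}(y)=2\delta^2\bigl(F_i(y)+O(\delta)\bigr).
\]
\end{lemma}
\begin{proof}
A link $e\ni i$ contributes $\delta w_{ie}(m_i^+-m_i^-)$ to the
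derivative, where $m_i^\pm$ is the marginal revenue on $e^\pm$ under
demand $p_0$. Member $l$ sells $\beta_{le}+O(\delta)$ on both markets,
and its two deliveries differ by $2\delta w_{le}y_l$. Taylor's theorem
and~\eqref{eq:jacobian} give
\[
 m_i^+-m_i^-=-2\delta\sum_{l\in e}(1+[i=l]+\kappa\beta_{ie})\,w_{le}y_l
      +O(\delta^2).
\]
Summing over links yields $-2\delta^2(Hy)_i+O(\delta^3)$. Finally, since
$\xi_i\perp o_i$, the cost $\psi_i(\ell_i(y_i))$ is a constant plus
$\delta^2(\rho_iy_i^2-2\mu_iy_i)$.
\end{proof}

\subsection{Decoding and completion of the reduction}

Given any $q\in K$, let $\tilde y_i=\xi_i^\top q_i/(\delta\|\xi_i\|^2)$,
so that $\ell_i(\tilde y_i)$ is the orthogonal projection of $q_i$ onto
the line. Let $y_i$ be the point of $[-1,1]$ nearest to $\tilde y_i$.

\begin{lemma}[Decoding]\label{lem:decode}
If $q$ is a $\delta^4$-equilibrium, then $(z-y_i)F_i(y)\leq O(\delta)$
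for every firm $i$ and every $z\in[-1,1]$.
\end{lemma}
\begin{proof}
For each $z'\in[-1,1]$, the deviation to $\ell_i(z')$ is feasible and
pays no penalty. Hence
\begin{equation}\label{eq:deviation}
 R_i(\ell_i(z'),q_{-i})-R_i(q)+\delta^{-8}\Phi_i(q_i)\leq\delta^4 .
\end{equation}
As $R_i$ is bounded, $\Phi_i(q_i)=O(\delta^8)$, and so
$\|q_i-\ell_i(\tilde y_i)\|=O(\delta^4)$. In a team link that $i$ does
not head, the two coordinates of $\ell_i(\tilde y_i)$ are
$2\delta(1\pm\tilde y_i)$. Since $q_i\geq0$, both are at least
$-O(\delta^4)$. Thus $|\tilde y_i-y_i|=O(\delta^3)$, and
$\|q_i-\ell_i(y_i)\|=O(\delta^4)$ for every firm.

Drop the nonnegative penalty from~\eqref{eq:deviation} and replace $q$
by $\ell(y)$. The Lipschitz bound on $R_i$ gives
\[
 U_i(z',y_{-i})-U_i(y)\leq O(\delta^4).
\]
Now take the short step $z'=y_i+\delta(z-y_i)$. Along it $F_i$ changes
by $O(\delta)$, so by Lemma~\ref{lem:taylor} the left-hand side is
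$2\delta^3\bigl((z-y_i)F_i(y)+O(\delta)\bigr)$. Divide by $2\delta^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemmas~\ref{lem:decode} and~\ref{lem:source}, every
$\delta^4$-equilibrium decodes to an $O(\delta)$-Nash equilibrium of the
polymatrix game. Fix $\delta$ so that this error is at most $1/20$, and
set $\varepsilon_0=\delta^4$.

The cost~\eqref{eq:cost} vanishes at zero. Its Hessian is
$2\rho_iI/\|\xi_i\|^2+2\delta^{-8}P_i$, so it is strongly convex, with a
modulus bounded below independently of the game. The Hessian has
nonnegative entries, so on the nonnegative orthant each partial
derivative of $C_i$ is at least its value at zero, which is at least
$A-O(\delta^{-8})$. Fix $A$ large enough to make this bound positive and
to give $A+p_0(hD)>0$. Then costs are nondecreasing and prices are
positive.

Neither $\delta$ nor $A$ depends on the polymatrix game. A firm serves
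at most $2(h+6)$ markets. Each cost coefficient and each decoded signal
takes $O(1)$ rational operations to compute, so the reduction runs in
polynomial time.
\end{proof}

\subsection{The three demands}\label{sec:demands}

Define $p_0$ by $p_0(0)=p_0'(0)=0$ and one of the following second
derivatives.
\begin{center}
\begin{tabular}{@{}cclcc@{}}
\toprule
$r$ & $h$ & $-p_0''(Q)$ & $\kappa$ & $\kappa_h$\\
\midrule
4 & 4 & $(3Q-1)^2$ & 4 & $10/3$\\
5 & 3 & $6Q(2Q-1)^2$ & 6 & 4\\
6 & 2 & $(10Q^2-8Q+1)^2$ & 9 & 6\\
\bottomrule
\end{tabular}
\end{center}
Each polynomial in the middle column is nonnegative on $\R_{\geq0}$ and
has integral one over $[0,1]$. Hence $p_0$ has degree $r$, is
nonincreasing and concave on $\R_{\geq0}$, and has $p_0'(1)=-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\kappa_2=6$, $\kappa_3=4$, and $\kappa_h>2$ for all $h\geq2$.
Lemma~\ref{lem:curvature} and Proposition~\ref{prop:upper} therefore
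prove~(a). Theorem~\ref{thm:hard} applies to each of the three demands,
with at most $20$, $18$, and $16$ markets per firm. Take the smallest of
the three accuracies. Every Hard entry contains one of these families,
which proves~(b). Appendix~\ref{sec:membership} adds membership in PPAD
and so proves~(c).
\end{proof}

The proof also classifies individual demand curves. Let $h\geq2$, and
let $p$ be a rational polynomial that is nonincreasing and concave on
$\R_{\geq0}$. If $Qt'(Q)\leq\kappa_ht(Q)$ everywhere,
Proposition~\ref{prop:upper} applies to $p$ plus any constant. Otherwise
the inequality fails at a rational $Q_0>0$. Here $t(Q_0)>0$, or else the
polynomial $t$ would vanish on $[0,Q_0]$ and hence identically. Then
$p_0(Q)=p(Q_0Q)/(Q_0t(Q_0))$ satisfies Theorem~\ref{thm:hard}. After a
change of units, that theorem gives hardness for $p$ plus a suitable
constant.

\section{Open questions}

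The penalty in~\eqref{eq:cost} is very large compared with the accuracy.
Does hardness survive when the cost Hessians are well conditioned? Our
firms also serve between 16 and 20 markets in the worst case. What is
the smallest number of markets per firm for which Table~\ref{tab:main}
still holds?

\appendix
\section{Membership for the rational-output problem}\label{sec:membership}

We keep the definition and the constants of~\cite[Appendix~A]{HM26}. Fix
a bound $r_0$ on demand degree and a bound $k_0$ on the number of markets
per firm. From the input compute rationals $D,G_0,G_1\geq1$ of
polynomial length that bound, respectively, the capacities, the entries
of $G$, and the entries of its Jacobian on $K$, in absolute value. For a
rational accuracy $\varepsilon>0$, put
\[
 \Lambda=d(1+dG_1),\qquad
 \zeta=\frac{\min\{1,\varepsilon\}}{d(2D+dG_0)},
\]
and let $\tau\geq0$ be the least integer with
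$2^{-\tau}\leq\zeta/(2+2\Lambda)$. The \emph{rational-output problem}
asks for a rational $\varepsilon$-equilibrium whose encoding has at most
$d(2\tau+\lceil\log_2(1+D)\rceil+10)$ bits.

\paragraph{Finding a solution.}
Consider self-maps of explicitly given rational polytopes that can be
evaluated exactly in polynomial time and have Lipschitz constants of
polynomial length. Finding a rational point that such a map moves by at
most a given rational tolerance is in
PPAD~\cite[Proposition~2(2)]{EY10}. The map
$\Psi(q)=\operatorname{proj}_K(q-G(q))$ qualifies: the projection is a
convex quadratic program, and $\Psi$ is $\Lambda$-Lipschitz in the
maximum norm.

Find a point that moves by at most $\zeta/2$ in that norm, and round its
coordinates down to multiples of $2^{-\tau}$. The result $q$ is feasible
and meets the length bound, and $x=\Psi(q)-q$ has
$\|x\|_\infty\leq\zeta$. For $z_i\in K_i$, the projection inequality
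$\langle G_i(q)+x_i,\,z_i-q_i-x_i\rangle\geq0$ gives
\[
 \langle G_i(q),q_i-z_i\rangle
 \leq\|x_i\|\bigl(\|z_i-q_i\|+\|G_i(q)\|\bigr)
 \leq d\zeta(2D+dG_0)\leq\varepsilon .
\]
By~\eqref{eq:gap}, $q$ is an $\varepsilon$-equilibrium.

\paragraph{Checking a solution.}
The condition $\Reg_i(q)>\varepsilon$ says that a system of rational
polynomial inequalities has a real solution. The system has at most
$k_0$ variables and degree at most $\max\{r_0+1,2\}$. With these
parameters fixed, solvability is decidable in polynomial
time~\cite{BPR96}. The same result tests the assumptions on demands and
costs, and inputs that violate them are given a trivial solution. The
rational-output problem is therefore in PPAD.

\end{document}
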